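\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\Gate}{\mathrm{Gate}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\Cross}{\mathrm{Cross}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Arch}{\mathrm{Arch}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}

\title{Differentiability of the critical surface for line-of-sight percolation on the Poisson--Delaunay triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study site-bond percolation on the planar Poisson--Delaunay triangulation, where the probability of an edge depends on its length. This includes the line-of-sight Cox model of Corlin Marchand, Coupier and Henry. We prove that the critical surface is continuously differentiable, with a locally H\"older gradient, wherever the critical density of relays is less than one. The reason is that the ratio of two partial derivatives of a crossing probability, which enhancement techniques only bound, converges at a polynomial rate at criticality. We deduce first-order asymptotics for the boundaries of the phase diagram. The proof uses neither self-duality nor positive association of the model. It also shows that the critical curve of site-bond percolation on $\mathbb Z^2$, known to be Lipschitz, is continuously differentiable.
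\end{abstract}

\noindent\textbf{AMS 2020 Subject Classification:} \emph{Primary:} 60K35; 60D05. \emph{Secondary:} 60G55; 82B43.

\section{Introduction}

\subsection{State of the art}

In a percolation model with several parameters, the two phases are separated by a \textbf{critical surface}. In a telecommunication network, the slope of this surface says how many users are needed to make up for the loss of a relay. It is not clear that such a slope exists.

The standard tool is the method of Aizenman and Grimmett \cite{AG}, which shows that the partial derivatives of a connection probability are comparable up to constants. With it, Chayes and Schonmann \cite{CS} proved that the critical curve of site-bond percolation is strictly decreasing and Lipschitz. The recent work of Henry and M\"orters \cite{HM} reaches the same regularity. To our knowledge, differentiability at every point has been established for planar models only when the critical surface is explicit.

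Less is known in a random medium, where the FKG inequality generally fails. Sharpness was proved for a class of Cox processes in \cite{HJM}. On the Poisson--Delaunay triangulation, a critical theory is available for pure site percolation, which is self-dual and positively associated: see \cite{BR,Tas,AGMT,Van}, and the preprints \cite{OAI} on Cardy's formula and the number of pivotal cells. That model is a single point of the surfaces studied here.

\subsection{The model: the graph $\G_{p,s}$}

\noindent\textbf{Streets and relays.} Let $\X$ be a Poisson process of intensity $1$ in $\mathbb R^2$, equipped with its Delaunay triangulation. Given $\X$, each vertex is \emph{open} with probability $p$ and each edge $e$ is \emph{covered} with probability $q_s(|e|)$, all independently. An edge is \emph{open} if it is covered and both its ends are open. The open vertices and edges form a closed set $\G_{p,s}\subset\mathbb R^2$, which we colour \emph{black}. Its complement is \emph{white}. We write $\PP=\PP_{p,s}$ for the law of the model and $\PP^\X$ for the law given $\X$.

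\medskip
\noindent\textbf{Assumption.} The parameter $s$ ranges over a product of intervals $S\subset\mathbb R^d$. The function $q_s(\ell)\in(0,1]$ is measurable in $\ell$ and $C^1$ in $s$. On each compact subset of $S$ there is $C$ such that, for all $\ell>0$,
\begin{equation}\label{H}
q_s(\ell)\ge e^{-C(1+\ell)},\quad |\nabla q_s(\ell)|\le e^{C(1+\ell)},\quad
|\nabla q_s(\ell)-\nabla q_{s'}(\ell)|\le e^{C(1+\ell)}|s-s'|^{1/2}.
\end{equation}
Ordinary site-bond percolation is the case $q_s\equiv s\in(0,1]$.

\medskip
\noindent\textbf{Line-of-sight connections.} In the model of \cite{CCH}, $s=(\lambda,r)\in[0,\infty)\times(0,\infty)$. A street carries a Poisson process of users of intensity $\lambda$. Each user covers an interval whose radius is exponential with mean $r/2$, and each end of the street covers an exponential length with mean $r$. Then $q_{\lambda,r}(\ell)$ is the probability that a street of length $\ell$ is entirely covered. Partly covered streets do not affect percolation.

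This model satisfies \eqref{H}. Indeed $q_{\lambda,r}(\ell)\ge e^{-\ell/r}$, and $q_{\lambda,r}(\ell)=\sum_j e^{-\lambda\ell}\frac{(\lambda\ell)^j}{j!}g_j(r,\ell)$. Here $g_j$ is the integral of an indicator not depending on $r$ against $j+2$ exponential densities. Its first two derivatives in $r$ are $O((j+2)^2)$, locally uniformly in $r$. Hence the derivatives of $q$ of order at most two grow polynomially in $\ell$.

\subsection{Percolation in $\G_{p,s}$}

Let $p_c(s)$ be the supremum of the $p\in[0,1]$ for which $\G_{p,s}$ has a.s.\ no unbounded component. By \cite{BR}, $p_c(s)\ge1/2$, with equality when $q_s\equiv1$. Set $S^*=\{s\in S:p_c(s)<1\}$.

We also consider the model on the torus $\mathbb R^2/n\mathbb Z^2$, where we keep only the Delaunay edges shorter than $n/100$. Let $\A_n$ be the event that there is a non-contractible open cycle, and set
\[
\Theta_n(p,s)=\PP_{p,s}(\A_n).
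\]
An open vertex or edge is \emph{pivotal} if $\A_n$ holds and fails once it is removed. Let $\PP^0$ be the law of the model with an additional open vertex at the origin, and let $\Piv$ be the event that this vertex is pivotal. We put
\[
\pi_n=\PP^0(\Piv),\qquad \PP^*_n=\PP^0(\,\cdot\mid\Piv).
\]
Finally, $B(z,\rho)$ is the closed disc of centre $z$ and radius $\rho$, and $B_\rho=B(0,\rho)$.

\subsection{The starting point: Corlin Marchand et al.\ \cite{CCH}}

For the line-of-sight model, write $p_c(r)=p_c(0,r)$ and let $\lambda_c(p,r)$ be the critical intensity of users. Building on Le Gall et al.\ \cite{LG}, the authors of \cite{CCH} prove the following.
\begin{itemize}
\item $\lambda_c(p,r)<\infty$ whenever $p>1/2$.
\item $r^*=\sup\{r:p_c(r)=1\}$ is positive and finite, and $p_c(r)\to1/2$ as $r\to\infty$.
\item Up to points of the curve $p=p_c(r)$, the intensity $\lambda_c$ vanishes exactly above that curve.
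\end{itemize}
The last statement comes from an inequality between the derivatives in $\lambda$ and in $r$ of a connection probability. The regularity of the curve, including its continuity, is left open.

\subsection{Our results: a differentiable phase boundary}

\begin{thm}\label{main}
Assume \eqref{H}.
\begin{enumerate}
\item The function $p_c$ is continuous on $S$. On $S^*$ it is of class $C^1$, and $\nabla p_c$ is locally H\"older continuous.
\item For $s\in S^*$ there are $C,\alpha>0$ such that, for large $n$,
\[
\Big|\frac{\nabla_s\Theta_n}{\partial_p\Theta_n}(p_c(s),s)+\nabla p_c(s)\Big|\le Cn^{-\alpha}.
\]
\item At $(p_c(s),s)$ with $s\in S^*$, the laws $\PP_n^*$ converge in total variation on every bounded region. Moreover
\[
\nabla p_c(s)=-\int\nabla\log q_s(\ell)\,\nu_s(d\ell),\qquad
\nu_s=\lim_{n\to\infty}\frac{p_c(s)}2\,\EE^*_n\Big[\sum_{e\ni0\text{ pivotal}}\delta_{|e|}\Big],
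\]
and $\nu_s$ has total mass in $(0,1]$.
\end{enumerate}
\end{thm}

Derivatives are one-sided on the boundary of $S$. For the line-of-sight model we obtain the shape of the phase diagram.

\begin{thm}\label{los}
In the line-of-sight model, the following statements hold.
\begin{enumerate}
\item Wherever $p_c(\lambda,r)<1$, both partial derivatives of $p_c$ exist, are locally H\"older continuous and are strictly negative.
\item The curve $r\mapsto p_c(r)$ is continuous on $(0,\infty)$ and $C^1$ on $(r^*,\infty)$. There are $\kappa,\beta>0$ such that
\[
p_c(r)=\frac12+\frac{\kappa}{r^2}+O(r^{-2-\beta})\qquad(r\to\infty).
\]
\item The function $\lambda_c$ is positive and $C^1$ on $\{1/2<p<p_c(r)\}$. For $r>r^*$,
\[
\lambda_c(p,r)\sim\frac{p_c(r)-p}{|\partial_\lambda p_c(0,r)|}\qquad(p\uparrow p_c(r)).
\]
\end{enumerate}
\end{thm}

The corresponding result on $\mathbb Z^2$ is Corollary \ref{lattice}.

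\subsection{Why is a comparison of derivatives not enough?}

Local modifications confine $\nabla_s\Theta_n/\partial_p\Theta_n$ to a bounded set, but they do not stop it from oscillating with $n$. We must show that the neighbourhood of a pivotal point forgets the distant configuration. Garban, Pete and Schramm \cite{GPS} proved such a coupling property, and ratio limit theorems, for critical site percolation on the triangular lattice. We follow their idea of attempting a coupling at each scale. We also use Kesten's summation over badly separated scales \cite{Kes}, which Vanneuville \cite{Van} adapted to Voronoi percolation.

Here the triangulation has to be coupled together with the colours, and conditioning on $\Piv$ biases it at every scale. We deal with this through a monotone surgery (Lemma \ref{glue}). It glues an inner and an outer configuration at bounded cost, and it creates an annulus across which an exact Markov property holds.

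The surgery needs crossing estimates, which were not available for this model. We derive them from one observation: adding a \emph{closed} point to a Delaunay triangulation can only shrink the black set. This provides two substitutes for the FKG inequality.

Section \ref{s2} deduces the theorems from two propositions. Section \ref{s3} proves the coupling, and Section \ref{s4} proves the crossing estimates. Section \ref{s5} discusses extensions and limits.

\section{Proof of Theorems \ref{main} and \ref{los}}\label{s2}

We write $\theta=(p,s)$. Throughout, $\K$ is a compact subset of $[1/4,1)\times S$ and $D\ge1$. The positive constants $c,C$ may depend on $q,\K,D$ and may change from line to line. The letter $\sigma$ denotes a colour and $\bar\sigma$ the opposite one.

\subsection{Stabilization and characteristic length}

Call a bounded set $U$ \emph{$h$-fine} if every open disc of diameter $h$ centred within distance $h$ of $U$ contains a point of $\X$. This fails with probability at most $C(1+\mathrm{diam}(U)/h)^2e^{-ch^2}$. When it holds, every empty disc meeting $U$ has diameter less than $h$, so the triangles meeting $U$ are determined by the nearby points. In particular, the colourings of regions of diameter $O(n)$ at mutual distance of order $n$ are independent up to an error $Ce^{-cn^2}$.

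Let $x_\sigma(n)$ be the probability that colour $\sigma$ crosses $B_{2n}\setminus B_n$. If $10n\le m\le100n$, a crossing at scale $m$ crosses two distant annuli of scale $n$, chosen among boundedly many. As in \cite{Gou}, this gives $x_\sigma(m)\le Cx_\sigma(n)^2+Ce^{-cn^2}$. By induction, there are $\varepsilon_0,n_0>0$ such that
\begin{equation}\label{fs}
n\ge n_0,\ x_\sigma(n)<\varepsilon_0\quad\Longrightarrow\quad x_\sigma(m)\le n/m\ \text{ for all }m\ge10n.
\end{equation}
Define
\[
L(\theta)=\inf\{n\ge n_0:\min_\sigma x_\sigma(n)<\varepsilon_0\}.
\]
We call $\theta$ \emph{subcritical} if the hypothesis of \eqref{fs} holds for black and some $n$, and \emph{supercritical} if it holds for white and some $n$. In the first case there is no percolation. In the second, black crossings of dyadic rectangles and the Borel--Cantelli lemma give percolation. Since $x_\sigma(n)$ is continuous in $\theta$, both sets of parameters are relatively open, and $L$ is locally bounded on them.

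Let $\Circ_\sigma(\rho)$ be the event that $B_{5\rho/4}\setminus B_\rho$ contains a circuit of colour $\sigma$ surrounding $B_\rho$. The next two results are proved in Sections \ref{s4} and \ref{s3} respectively.

\begin{prop}\label{rsw}
\begin{enumerate}
\item There is $c_*>0$ such that, for $\theta\in\K$, both colours and $1\le\rho\le DL(\theta)$,
\[
\PP\big(\PP^\X(\Circ_\sigma(\rho))<c_*\big)\le C\rho^{-c}.
\]
\item For each $s$, at most one $p\in[1/4,1)$ satisfies $L(p,s)=\infty$.
\end{enumerate}
\end{prop}

\begin{prop}\label{coupling}
Let $\theta\in\K$ and $C\le n\le n'\le DL(\theta)$.
\begin{enumerate}
\item For $R\ge1$, the laws $\PP_n^*$ and $\PP_{n'}^*$ can be coupled so that, with probability at least $1-C(R/n)^c$, they have the same configuration in $B_R$ and the same pivotal edges at the origin.
\item We have $\pi_n\ge n^{-C}$. Under $\PP_n^*$, the origin has a pivotal edge with probability at least $c$, and the length $\ell_0$ of its longest edge satisfies $\PP_n^*(\ell_0>t)\le Ce^{-ct^2}$.
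\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{main}}

\noindent\textbf{Continuity.} Let $p\in[1/4,1)$. By monotonicity in $p$ and Proposition \ref{rsw}, Item 2, the pair $(p,s)$ is subcritical if $p<p_c(s)$ and supercritical if $p>p_c(s)$. Both properties are open. Hence $p_c$ is continuous, and $L(p_c(s),s)=\infty$ for $s\in S^*$.

\medskip
\noindent\textbf{Finite-volume surfaces.} Let $U\subset S^*$ be a compact convex neighbourhood, in $S$, of a given point. Choose $\eta>0$ with $p_c\le1-2\eta$ on $U$, and set $\K=[1/4,1-\eta]\times U$.

Cover the torus by boundedly many annuli of scale $n/1000$. By \eqref{fs}, there is $D$ such that $n>DL(\theta)$ implies $\Theta_n(\theta)<1/2$ in the subcritical case and $\Theta_n(\theta)>1/2$ in the supercritical case. For large $n$ and $s\in U$, the equation $\Theta_n(p,s)=1/2$ therefore has a solution $p_n(s)$, and
\begin{equation}\label{pn}
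n\le DL(p_n(s),s),\qquad p_n\to p_c\ \text{ uniformly on }U.
\end{equation}
The convergence holds because $L$ is bounded on $\{\theta\in\K:|p-p_c(s)|\ge\gamma\}$ for each $\gamma>0$.

\medskip
\noindent\textbf{Russo's formulas.} Both ends of a pivotal edge are pivotal. A vertex has at most two pivotal edges, since they all lie on one simple cycle. Russo's formula given $\X$, followed by Mecke's formula, yields
\[
\partial_p\Theta_n=n^2\pi_n,\qquad
\nabla_s\Theta_n=\EE\sum_{e\text{ pivotal}}\nabla\log q_s(|e|)=n^2\pi_n\,\Phi_n(\theta),
\]
where
\[
\Phi_n(\theta)=\EE_n^*[Y_\theta],\qquad Y_\theta=\frac p2\sum_{e\ni0\text{ pivotal}}\nabla\log q_s(|e|).
\]
In particular $p_n(s)$ is unique. By the implicit function theorem it is $C^1$, with $\nabla p_n(s)=-\Phi_n(p_n(s),s)$.

\medskip
\noindent\textbf{Two estimates.} By \eqref{H} and Proposition \ref{coupling}, Item 2, $\EE_n^*|Y_\theta|^2\le C$. Item 1 and the Cauchy--Schwarz inequality then give $\alpha>0$ such that
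\begin{equation}\label{e1}
|\Phi_m(\theta)-\Phi_n(\theta)|\le Cm^{-\alpha}\qquad(C\le m\le n\le DL(\theta)).
\end{equation}
On the torus of side $m$, the laws $\PP^0_\theta$ and $\PP^0_{\theta'}$ are at total variation distance at most $Cm^2|\theta-\theta'|$. This follows from \eqref{H} and the Gaussian tail of edge lengths. Since $\pi_m\ge m^{-C}$, the conditioned laws are at distance at most $m^C|\theta-\theta'|$. Also $|Y_\theta-Y_{\theta'}|\le e^{C(1+\ell_0)}|\theta-\theta'|^{1/2}$. Hence
\begin{equation}\label{e2}
|\Phi_m(\theta)-\Phi_m(\theta')|\le m^C|\theta-\theta'|^{1/2}\qquad\big(C\le m\le D\min(L(\theta),L(\theta'))\big).
\end{equation}

\medskip
\noindent\textbf{Conclusion.} By \eqref{e1}, $V(s)=\lim_n\Phi_n(p_c(s),s)$ exists, with error at most $Cn^{-\alpha}$. For $C\le m\le n$, \eqref{pn}--\eqref{e2} give
\[
|\nabla p_n(s)+V(s)|\le Cm^{-\alpha}+m^C|p_n(s)-p_c(s)|^{1/2}.
\]
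Let $n\to\infty$ and then $m\to\infty$. We find that $\nabla p_n\to-V$ uniformly on $U$. So $p_c$ is $C^1$ and $\nabla p_c=-V$, which proves Item 2. As $p_c$ is now Lipschitz on $U$,
\[
|V(s)-V(s')|\le Cm^{-\alpha}+Cm^C|s-s'|^{1/2}.
\]
Taking for $m$ a small negative power of $|s-s'|$ completes Item 1. Item 3 follows from Proposition \ref{coupling} with $L=\infty$: the laws and the measures in question are Cauchy sequences, and $Y_\theta$ is uniformly integrable. \qed

\subsection{Proof of Theorem \ref{los}}

The derivatives $\partial_\lambda q$ and $\partial_rq$ are strictly positive \cite[Proposition 2]{CCH}. Item 1 therefore follows from Theorem \ref{main}.

For Item 2, take $\lambda=0$ and use the parameter $t=r^{-2}\in[0,\infty)$. Then
\[
q_t(\ell)=(1+\ell\sqrt t)e^{-\ell\sqrt t},\qquad\partial_tq_t(\ell)=-\tfrac12\ell^2e^{-\ell\sqrt t}.
\]
So \eqref{H} holds up to $t=0$, where $q\equiv1$ and $p_c=1/2$. Theorem \ref{main} gives the expansion, with $\kappa=\frac12\int\ell^2\,\nu_0(d\ell)>0$.

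For Item 3, let $1/2<p<p_c(r)$. Since $\lambda_c(p,r)<\infty$, the continuous non-increasing function $p_c(\cdot,r)$ takes the value $p$. By Item 1 it does so at a single point, which is positive and equals $\lambda_c(p,r)$. The implicit function theorem gives the rest. \qed

\section{Proof of Proposition \ref{coupling}}\label{s3}

We work on the torus under $\PP^0$, with $n\le DL(\theta)$ large. It is convenient to give a covered or uncovered state to every pair of points, whether or not it is an edge. In this section, a path is \emph{in} a region if its vertices are.

\subsection{Scales and good events}

Let $R_k=100^k$, and let $N$ be the largest integer with $R_{N+3}\le n$. The annuli
\[
A_k=\{R_k/10\le|x|<10R_k\}
\]
are disjoint. Let $\F_k$ be generated by the points of $A_k$, their states and the states of their pairs. Define $\F_{<k},\F_{\le k},\F_{\ge k},\F_{>k}$ in the same way from the corresponding discs and complements of discs. Disjoint regions give independent $\sigma$-fields.

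Let $M_k\in\F_k$ be the event that $\{R_k/5\le|x|\le5R_k\}$ is $\sqrt{R_k}$-fine. On $M_k$, the open graph in $B_{4R_k}$ is determined by $\F_{\le k}$, and the open graph outside $B_{R_k/4}$ by $\F_{\ge k}$. A \emph{crossing cluster} of an annulus at scale $k$ is a component of the open graph in that annulus which comes within $\sqrt{R_k}$ of both boundary circles. We write $\mathcal R_k=\{R_k\le|x|\le2R_k\}$.

Fix a small $\varepsilon>0$. Let $J_k$ be the event that
\begin{itemize}
\item $\{R_k/5\le|x|\le5R_{k+1}\}$ is $\sqrt{R_k}$-fine;
\item the translate by $z$ of $\Circ_\sigma(\rho)$ has $\PP^\X$-probability at least $c_*$, for both colours, every power of two $\rho\in[\varepsilon^3R_k,R_k/100]$ and every $z\in\frac{\rho}{100}\mathbb Z^2$ with $R_k/3\le|z|\le3R_{k+1}$.
\end{itemize}
It depends only on $\X\cap(A_k\cup A_{k+1})$. By Proposition \ref{rsw},
\begin{equation}\label{J}
\PP^0(J_k^c)\le C_\varepsilon R_k^{-c}\qquad(k\le N).
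\end{equation}
By Harris' inequality, on $J_k$ a chain of $j$ such circuits of one colour has $\PP^\X$-probability at least $c_*^j$. We use chains of overlapping circuits to build paths along prescribed curves.

Let $K$ be a crossing cluster of $\mathcal R_k$. A vertex $a\in K$ is \emph{clean} if no open path avoiding $K$ crosses either of the annuli
\[
B(a,\varepsilon R_k/4)\setminus B(a,\varepsilon^2R_k),\qquad B(a,R_k/4)\setminus B(a,\varepsilon R_k).
\]
Let $G_k^+\in\F_k$ be the event that $M_k$ holds, that $\PP^0(J_{k-1}\cap J_k\mid\F_k)\ge7/8$, and that the outermost vertex of every crossing cluster of $\mathcal R_k$ is clean. Define $G_k^-$ in the same way with innermost vertices.

\begin{lem}\label{good}
For $k_\varepsilon\le k\le N$ we have $\PP^0(G_k^\pm)\ge1-\delta$, where $\delta=\delta(\varepsilon)\to0$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
By \eqref{J} and Markov's inequality, only the last condition needs attention. Fix $\X\in J_k$. White circuits show that $\mathcal R_k$ is crossed with probability at most $1-c$. By the BK inequality, the mean number of crossing clusters is at most $C$.

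Fix a vertex set $K$ with extreme vertex $a$. Each of the two annuli around $a$ offers $c\log(1/\varepsilon)$ independent chances of a white circuit. So the probability that an open path avoiding $K$ crosses one of them is at most $C\varepsilon^c$. This event is increasing in the variables not incident to $K$, while $\{K\text{ is a cluster of }\mathcal R_k\}$ is decreasing in them. Apply Harris' inequality and sum over $K$.
\end{proof}

We now record what pivotality requires inside and outside a given scale.
\begin{itemize}
\item $I_k\in\F_{\le k}$: the event $G_k^+$ holds, and two crossing clusters $K_1,K_2$ of $\mathcal R_k$ are joined to $0$ in $B_{2R_k}$ but are not joined to each other in $B_{3R_k}\setminus\{0\}$.
\item $O_l\in\F_{\ge l}$: the event $G_l^-$ holds, and there is no non-contractible open cycle outside $B_{R_l/2}$. Moreover, two crossing clusters $K_1',K_2'$ of $\mathcal R_l$ are joined by an open path in $\{|x|\ge R_l\}$ which becomes a non-contractible loop when its ends are joined within $B_{3R_l}$. Necessarily $K_1'\ne K_2'$.
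\end{itemize}
Then
\begin{equation}\label{incl}
\Piv\cap G_k^+\subset I_k,\qquad\Piv\cap G_l^-\subset O_l.
\end{equation}
Indeed, take a simple non-contractible open cycle through $0$. Its two branches, stopped on leaving $B_{2R_k}$, give $K_1$ and $K_2$. A connection between these in $B_{3R_k}\setminus\{0\}$ would bypass the origin. For the second inclusion, the homology classes of the excursions of the cycle outside $B_{R_l}$ have a non-zero sum, so one of them is non-zero.

Finally, let $\Gate_k\in\F_k$ be the event that $M_k$ holds and $\{R_k/2\le|x|\le3R_k\}$ has at most two crossing clusters.

\begin{lem}\label{markov}
On $\Gate_k$, the conditional law under $\PP_n^*$ of the configuration in $\{|x|<10R_k\}$ given $\F_{\ge k}$ depends only on the configuration in $A_k$. The pivotal edges at $0$ are a function of the configuration in $\{|x|<10R_k\}$. Neither this law nor this function depends on $n$.
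\end{lem}

\begin{proof}
A non-contractible cycle leaves $B_{3R_k}$. Each of its passages through $B_{3R_k}$ that visits $B_{R_k/2}$ begins and ends in a crossing cluster. A passage which begins and ends in the same cluster can be replaced by a path in that cluster. So on $\Piv$ there are exactly two crossing clusters. Given $\F_{\ge k}$, the event $\A_n$ then depends only on whether they are joined in $B_{3R_k}$.

It follows that $\Piv$ is the intersection of an event of $\F_{\ge k}$ with the event that the two clusters are joined in $B_{3R_k}$ but not in $B_{3R_k}\setminus\{0\}$. An edge at $0$ is pivotal exactly when this connection needs it.
\end{proof}

\subsection{Gluing}

\begin{lem}\label{glue}
There is $\Lambda\ge2$, independent of $\varepsilon$, with the following property. For small $\varepsilon$ and $k_\varepsilon$ large enough there is $c_\varepsilon>0$ such that, if $k_\varepsilon\le k\le l-2$, $l\le N$ and $E\in\F_{<k}\vee\F_{>l}$, then
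\[
\PP^0(E\cap\Piv\cap\Gate_k)\ge c_\varepsilon\Lambda^{k-l}\,\PP^0(E\cap I_k\cap O_l).
\]
\end{lem}

\begin{proof}
Write $R=R_k$, $R'=R_l$, $u=\varepsilon^2R/100$ and $u'=\varepsilon^2R'/100$. Let $J=J_k\cap\dots\cap J_{l-1}$. Condition on $\F_{\le k}\vee\F_{\ge l}$ and assume $I_k\cap O_l$. Then $J_k$ and $J_{l-1}$ each fail with probability at most $1/8$, and the other $J_j$ are independent of the conditioning. By \eqref{J}, intersecting with $J$ costs at most a factor $2$.

Let $a_i$ be the outermost vertex of $K_i$ and $b_i$ the innermost vertex of $K_i'$. Since $a_1$ is clean and $K_2$ avoids $K_1$, we have $|a_1-a_2|>\varepsilon R$. Likewise $|b_1-b_2|>\varepsilon R'$. At the cost of a factor $C_\varepsilon$, we fix the positions of the $a_i$ up to $u/10$ and those of the $b_i$ up to $u'/10$. Call $\Omega_0$ the resulting subevent of $E\cap I_k\cap O_l\cap J$. The zones below are drawn from these approximate positions, so they are deterministic.

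\medskip
\noindent\textbf{The surgery.} For $i=1,2$, the \emph{black zone} $Z_i$ consists of $B(a_i,4u)$, $B(b_i,4u')$ and a corridor joining them. The \emph{white zone} consists of
\begin{itemize}
\item an inner wall, $\{2R+u\le|x|\le2R+2u\}$ minus the two discs $B(a_i,10u)$;
\item an outer wall, $\{R'-2u'\le|x|\le R'-u'\}$ minus the two discs $B(b_i,10u')$;
\item two partitions, which join the middles of the two inner arcs to the middles of the two outer arcs and separate the corridors.
\end{itemize}
The corridors pass radially through the openings of the walls. For $3R\le|x|\le R'/2$, the corridors and partitions are radial, with widths and spacings of order $|x|$. In the two end regions their widths and spacings are at least of order $u$ and $u'$. On $J$ all these distances are much larger than the nearby edges.

Let $\mathcal B$ be the event that each $Z_i$ contains a connected open subgraph with circuits around both $B(a_i,u)$ and $B(b_i,u')$. Let $\mathcal W$ be the event that white paths run along the four arcs and are joined by white paths along the two partitions. Given $\X\in J$, the event $\mathcal B$ is increasing, $\mathcal W$ is decreasing, and they depend on disjoint sets of variables. Building them takes $C(l-k)+C_\varepsilon$ circuits. Hence
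\begin{equation}\label{cost}
\PP^\X(\mathcal B\cap\mathcal W)\ge c_\varepsilon\Lambda^{k-l}.
\end{equation}
By Harris' inequality and Strassen's theorem, we can couple $\omega\sim\PP^\X$ with $\omega'\sim\PP^\X(\cdot\mid\mathcal B\cap\mathcal W)$ so that $\omega'\ge\omega$ on the variables of $\mathcal B$, $\omega'\le\omega$ on those of $\mathcal W$, and $\omega'=\omega$ elsewhere. By \eqref{cost}, it suffices to show that $\omega\in\Omega_0$ implies $\omega'\in E\cap\Piv\cap\Gate_k$. The event $E$ is unaffected by the surgery.

\medskip
\noindent\textbf{There is a cycle.} Nothing is closed in $B_{2R}$ or in $\{|x|\ge R'\}$. The cluster $K_i$ meets the circuit around $a_i$, and $K_i'$ meets the circuit around $b_i$. The two paths from $0$, the two corridors and the path given by $O_l$ thus form a non-contractible open loop in $\omega'$.

\medskip
\noindent\textbf{Every such cycle uses the origin.} Set $V_i=Z_i\cup B(a_i,50u)\cup B(b_i,50u')$. No edge joins $V_1$ to $V_2$. A path which is open in $\omega'$ and avoids $V_1\cup V_2$ is open in $\omega$. By $\mathcal W$, such a path lies inside the inner wall, or outside the outer wall, or between the walls on one side of the partitions. We call it an inner, outer or middle path accordingly.

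Suppose that $\omega'$ has a non-contractible open cycle avoiding $0$. By $O_l$ it meets $V_1\cup V_2$. Consider its excursions away from this set.

A middle excursion returns to the $V_i$ it came from. So does an inner excursion. Otherwise it would run from $B(a_1,\varepsilon^2R)$ to $B(a_2,\varepsilon^2R)$. As $a_1$ and $a_2$ are clean, it would meet both $K_1$ and $K_2$, contradicting $I_k$.

Call an outer excursion \emph{long} if it is not contained in one of the discs $B(b_i,\varepsilon R'/4)$. There is at least one, since the cycle leaves $B_{3R'}$. As $b_1$ and $b_2$ are clean, a long excursion from $V_i$ to $V_j$ meets $K_i'$ by the time it first leaves $B(b_i,\varepsilon R'/4)$. Read backwards, it meets $K_j'$ in the same way. Keep the portion between these two meetings.

Between two consecutive kept portions, the cycle stays in $B_{3R'}$ and does not pass from one $V_i$ to the other. We can therefore replace each such stretch by a path in the corresponding $K_i'$, without changing the homotopy class. The result is a non-contractible loop which is open in $\omega$ and lies outside $B_{R'/2}$. This contradicts $O_l$. Hence $\omega'\in\Piv$.

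\medskip
\noindent\textbf{There is a gate.} An $\omega'$-open path crossing $\{R/2\le|x|\le3R\}$ from the inside first meets $V_1\cup V_2$ in a disc $B(a_i,50u)$. Until then it is open in $\omega$, so it meets $K_i$. Each $K_i$ is still connected in $\omega'$. So there are at most two crossing clusters.
\end{proof}

\subsection{Proof of Item 2}

We first show that rare events remain rare under $\PP_n^*$.

\begin{lem}\label{rare}
There is $k_0$ such that, for $k_0\le k\le l-2$ and $l\le N$,
\begin{align}
\PP_n^*(H)&\le C\Lambda^{l-k}\,\PP^0(H)&&\text{if }H\in\F_{k+1}\vee\dots\vee\F_{l-1},\label{r1}\\
\PP_n^*(H)&\le C\Lambda^{l}\,\PP^0(H)&&\text{if }H\in\F_{<l}.\label{r2}
\end{align}
Moreover $\pi_n\ge c\Lambda^{-N}$, and $\PP_n^*(0\text{ has exactly two open neighbours})\ge c$.
\end{lem}

\begin{proof}
\textbf{The largest scale.} Let $R=R_N\ge10^{-8}n$. Consider the following three paths, each within $R/20$ of the segment indicated:
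\begin{itemize}
\item a black path along the horizontal segment from $(0.8R,0)$ to $(n-0.8R,0)$;
\item a white path along the vertical segment from $(0,R/4)$ to $(0,n-R/4)$;
\item a white loop along the horizontal circle at height $n/2$.
\end{itemize}
By Proposition \ref{rsw}, they all exist with probability at least some $c_1>0$. Together with $G_N^-$ they imply $O_N$. Fix $\varepsilon$ such that $\delta\le\min(c_1/2,1/(2\Lambda))$, and let $k_0=k_\varepsilon$. Then $\PP^0(O_N)\ge c_1/2$.

\medskip
\noindent\textbf{The smallest scale.} Now let $R=R_{k_0}$. With probability at least $c$, the first two conditions of $G_{k_0}^+$ hold, $A_{k_0}$ contains at most $C$ points, and the points of $\{|x|<R/10\}$ form a small perturbation of $\mathbb Z^2\cap B_{R/10-1}$.

On this event, only the Voronoi cell of $0$ meets both coordinate axes in $B_{4R}$. This is clear for cells meeting $B_5$. Any $z$ with $5\le|z|\le4R$ is within $|z|/2$ of $\X$, whereas points $z,z'$ on different axes satisfy $|z-z'|\ge(|z|+|z'|)/\sqrt2$. Consequently, the cells met by the two halves of the horizontal axis give two Delaunay paths from $0$, with no edge between them away from $0$.

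Open these two paths until just before they leave $B_{2R}$, and close all other vertices of $B_{10R}$. This has probability at least $c$ by \eqref{H}, and it implies $I_{k_0}$. So there is an event $H_0\in\F_{<k_0}$, on which $0$ has exactly two open neighbours, with $\PP^0(H_0\cap I_{k_0})\ge c$.

\medskip
\noindent\textbf{Summation.} Put $y_i=\PP^0(I_i)$ and $z_j=\PP^0(O_j)$, with the convention $y_{k_0-1}=z_{N+1}=1$. Lemma \ref{glue} and the two bounds above give, for $k_0-1\le i\le k$ and $l\le j\le N+1$,
\begin{equation}\label{yz}
y_iz_j\le C\Lambda^{j-i}\pi_n,\qquad z_j\le C\Lambda^j\,\PP^0(H_0\cap\Piv).
\end{equation}
Decompose according to the largest $i\in[k_0,k]$ such that $G_i^+$ holds and the smallest $j\in[l,N]$ such that $G_j^-$ holds. If there is none, take $i=k_0-1$ or $j=N+1$. For $H$ as in \eqref{r1}, independence and \eqref{incl} give
\[
\PP^0(H\cap\Piv)\le\PP^0(H)\sum_{i\le k,\ j\ge l}\delta^{k-i+j-l}y_iz_j\le C\Lambda^{l-k}\pi_n\PP^0(H),
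\]
since $\delta\Lambda\le1/2$. For $H\in\F_{<l}$, decompose according to $j$ only:
\[
\PP^0(H\cap\Piv)\le\PP^0(H)\sum_{j\ge l}\delta^{j-l}z_j\le C\Lambda^l\,\PP^0(H)\,\PP^0(H_0\cap\Piv).
\]
This proves \eqref{r2}. Taking $l=k_0+2$ and the sure event for $H$, it also gives $\PP_n^*(H_0)\ge c$. The bound on $\pi_n$ is \eqref{yz} with $j=N+1$.
\end{proof}

Item 2 follows. First, $\pi_n\ge n^{-C}$. Second, if a pivotal vertex has exactly two open neighbours, both its edges to them are pivotal. Third, $\ell_0>t$ forces an empty disc of diameter $t$ inside $B_t$. For $t\le R_N/20$, \eqref{r2} bounds the probability of this by $C(1+t)^Ce^{-ct^2}$. Larger values of $t$ follow by monotonicity, since $\ell_0\le n\le10^8R_N$.

\subsection{Proof of Item 1}

Set $G_l=G_{l-2}^+\cap G_l^-$. From now on, scales lie between a large constant and $N-1$. For every small $\varepsilon$, Lemma \ref{good} and \eqref{r1} give $\PP_n^*(G_l^c)\le C\delta(\varepsilon)$, with $C$ independent of $\varepsilon$.

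First choose $\varepsilon$ so that this is at most $1/2$. Then Lemma \ref{glue} and \eqref{incl} give a constant $c_2>0$ such that $\PP_n^*(\Gate_{l-2})\ge c_2$. Gates do not depend on $\varepsilon$, so we may now decrease $\varepsilon$ until
\begin{equation}\label{choice}
\PP_n^*(G_l^c)\le c_2/2,\qquad2\Lambda^4(2\delta)^{1/16}\le1/2.
\end{equation}
We keep this value of $\varepsilon$.

\medskip
\noindent\textbf{One step.} Let $\mu_l=\PP^0(\cdot\mid I_{l-2})$, restricted to $\F_{l-3}$. This measure does not depend on $n$. For $H\in\F_{l-3}$ and $F\in\F_{>l}$, Lemma \ref{glue}, independence and \eqref{incl} give
\[
\PP^0(H\cap F\cap\Piv)\ge c\,\mu_l(H)\,\PP^0(I_{l-2}\cap F\cap O_l)\ge c\,\mu_l(H)\,\PP^0(F\cap G_l\cap\Piv).
\]
In other words, with $g_l=\PP_n^*(G_l\mid\F_{>l})$,
\begin{equation}\label{doeblin}
\PP_n^*(H\mid\F_{>l})\ge c\,g_l\,\mu_l(H).
\end{equation}
The same three facts give
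\[
\PP^0(H\cap G_l\cap\Piv)\le\mu_l(H)\,\PP^0(I_{l-2}\cap O_l)\le C\mu_l(H)\pi_n.
\]
Taking $H=\Gate_{l-3}$ and using \eqref{choice}, we obtain
\begin{equation}\label{mugate}
\mu_l(\Gate_{l-3})\ge c.
\end{equation}

\medskip
\noindent\textbf{Most steps are favourable.} Let $N$ correspond to the smaller torus. Consider the scales $l_j=N-1-4j$ for $0\le j<M$, where $M$ is maximal such that $R_{l_j-4}\ge\max(R,C)$ for all these $j$. Then $M\ge c\log(n/R)-C$.

Under $\PP^0$ the events $G_{l_j}$ are independent. By \eqref{r1} and \eqref{choice}, the $\PP_n^*$-probability that at least $M/16$ of them fail is at most
\[
C\Lambda^{4M}2^M(2\delta)^{M/16}\le C2^{-M}.
\]
The variables $\mathbf 1_{G_{l_j}}-g_{l_j}$ are bounded martingale differences. By Azuma's inequality, except with probability $Ce^{-cM}$, at most $M/4$ of the $g_{l_j}$ are below $1/2$. The same holds under $\PP_{n'}^*$.

\medskip
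\noindent\textbf{The coupling.} Sample both configurations from the outside inwards, four annuli at a time. Suppose they are known on $\F_{>l_j}$ and both values of $g_{l_j}$ are at least $1/2$. By \eqref{doeblin} and \eqref{mugate}, we can sample the next block so that, with probability at least $c$, the two configurations agree in $A_{l_j-3}$ and have a gate there.

After such a success, Lemma \ref{markov} lets us take them equal everywhere inside, with the same pivotal edges at $0$. The probability of no success is at most
\[
(1-c)^{M/2}+Ce^{-cM}\le C(R/n)^{c'}.
\]
This proves Item 1. \qed

\section{Proof of Proposition \ref{rsw}}\label{s4}

We return to the plane. Paths are now continuous curves of one colour. The law of the colouring is invariant under all isometries.

\subsection{Two substitutes for the FKG inequality}

\begin{lem}\label{weak}
Let $K\ge1+3/(1-p)$ be an integer. If $E_1,E_2$ are decreasing events of the black set in a bounded region, then
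\[
\PP(E_1\cap E_2)\ge\big(\PP(E_1)\PP(E_2)\big)^K.
\]
\end{lem}

\begin{proof}
We modify the interpolation proof of Harris' inequality. By stabilization, we may restrict $\X$ to a large bounded window. Let $\xi$ be the process of points with their states, and $f_i(\xi)=\PP(E_i\mid\xi)$. Harris' inequality for the edge variables gives
\[
\PP(E_1\cap E_2)\ge\EE[f_1f_2]\ge\EE[(f_1f_2)^K].
\]
To bound the last term we may assume $f_i>0$, by adding a constant which is then sent to $0$.

Let the points arrive at uniform times in $[0,1]$. Let $\xi_t$ be those present at time $t$, and write $F_i(t,\xi_t)=\EE[f_i\mid\xi_t]$. Denote by $o_i$ and $w_i$ the relative changes of $F_i$ when an open, respectively closed, point is added at $x$. A new point can only delete edges between old points. Hence $w_i\ge\max(0,o_i)$ and $o_i\ge-1$.

Set $\Delta(a,b)=((1+a)(1+b))^K-1-K(a+b)$. Since each $F_i$ is a martingale,
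\[
\frac d{dt}\EE[(F_1F_2)^K]=\EE\Big[(F_1F_2)^K\int\big(p\,\Delta(o_1,o_2)+(1-p)\Delta(w_1,w_2)\big)dx\Big].
\]
It suffices to show that the integrand is non-negative. We have $\Delta(w_1,w_2)\ge\binom K2(w_1+w_2)^2$. If $o_1o_2\ge0$, then $\Delta(o_1,o_2)\ge0$ by Bernoulli's inequality.

Otherwise, say $o_1>0>o_2$. Put $v=(1+o_1)(1+o_2)-1$, so that $|o_2|\le o_1+|v|$. For $v\ge-1$ we have $(1+v)^K\ge1+Kv+(K-1)v^2$. Therefore
\[
\Delta(o_1,o_2)\ge(K-1)v^2-Ko_1|o_2|\ge-\tfrac{3K}2o_1^2\ge-\tfrac{3K}2w_1^2.
\]
The choice of $K$ gives $(1-p)\binom K2\ge\frac{3K}2$, which concludes the proof.
\end{proof}

\begin{lem}\label{zhang}
Let $\vartheta(m)=\min_\sigma\PP(\text{colour }\sigma\text{ joins }B_2\text{ to }\partial B_m)$. Then $\vartheta(m)\to0$, uniformly on $\K$.
\end{lem}

\begin{proof}
By Dini's theorem, it suffices to show that the two colours never both percolate. There is at most one unbounded black component, by the Burton--Keane argument \cite{BK}; see \cite[Theorem 2]{CCH} for the line-of-sight model. That argument applies because the model is ergodic, any finite set of vertices and edges can be opened given $\X$, and $\partial B_n$ meets $O(n)$ edges on average.

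Suppose both colours percolate. We follow Zhang's argument \cite[Section 11.3]{Gri}. Split $\partial B_R$ into four equal arcs. Let $E_j^\sigma$ be the event that, for every $m$, colour $\sigma$ joins the $j$th arc to $\partial B_m$ outside $B_R$. Then $\PP(\bigcup_jE_j^\sigma)\to1$ as $R\to\infty$.

Lemma \ref{weak} extends to monotone limits of events. Applied to the complements of the black events, it gives $\PP(E_j^{\rm black})\to1$. It also gives $\PP(E_2^{\rm white}\cap E_4^{\rm white})\ge5^{-2K}$ for large $R$. So with positive probability there are four infinite arms of alternating colours. Closing the ends of the finitely many edges meeting $B_R$ then leaves two unbounded black components, a contradiction.
\end{proof}

Split the boundary of a rectangle into four arcs, with opposite arcs at distance at least $w$. The event that a given colour joins two opposite arcs within the rectangle is called a \emph{crossing event of width $w$}. Set
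\[
\zeta(w)=\big(w^{-1/2}+\vartheta(\sqrt w)\big)^{1/2}.
\]

We use the Schramm--Steif inequality of Last, Peccati and Yogeshwaran \cite{LPY}. Suppose a function of a Poisson process, bounded by $1$, is determined by a randomized stopping set which contains any given point with probability at most $\zeta$. Then its component in the $k$th Wiener--It\^o chaos has squared norm at most $k\zeta$.

\begin{lem}\label{noise}
Let $E$ be a crossing event of width $w$, and let $f_k$ be the chaos components of $\PP(E\mid\xi)$. Then $\|f_k\|^2\le Ck\zeta(w)$ for $k\ge1$. If $E_1,\dots,E_j$ are crossing events of width $w$ and of the same colour, then
\begin{equation}\label{afkg}
\PP(E_1\cap\dots\cap E_j)\ge\prod_i\PP(E_i)-Cj\sqrt{\zeta(w)}.
\end{equation}
\end{lem}

\begin{proof}
Mark each point with a sequence of uniform variables. An edge $\{x,y\}$, with $x$ lexicographically first, uses the $i$th variable of $x$ if $y$ is the $i$th nearest neighbour of $x$. The colouring of a unit square is then determined by the marked points within a stopping radius that has a Gaussian tail.

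Let $\sigma$ attain the minimum in $\vartheta(\sqrt w)$. By duality, $E$ is determined by whether $\sigma$ joins a certain arc $\gamma$ to the opposite arc. Choose $t$ uniformly in $[0,w]$. Explore, one unit square at a time, the components of colour $\sigma$ in the rectangle that meet $\{\mathrm{dist}(\cdot,\gamma)=t\}$.

A given square is examined only if it is within $2\sqrt w$ of this set or carries an arm of colour $\sigma$ and length $\sqrt w$. This has probability at most $C\zeta(w)^2$. So a given point $x$ is revealed with probability at most
\[
\sum_{y\in\mathbb Z^2}\min\big(C\zeta(w)^2,Ce^{-c|x-y|^2}\big)\le C\zeta(w).
\]
The first claim follows, since integrating out marks does not increase the norm of any chaos component.

Let $\X'$ be the set of positions of all open points and of an independent half of the closed ones. Given $\X'$, the states of its points and pairs are independent, and the remaining closed points form an independent Poisson process. The black set is increasing in these states and decreasing in that process. So the Harris--FKG inequality \cite{LP} holds given $\X'$.

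Put $p'=(1+p)/2$. Conditioning on $\X'$ acts on the kernels of the $k$th chaos as the $k$th tensor power of the map
\[
g\mapsto\frac1{p'}\Big(p\,g(\cdot,\text{open})+\frac{1-p}2\,g(\cdot,\text{closed})\Big).
\]
By Cauchy--Schwarz, the squared norm of this map is at most $\varrho=\frac{1+3p}{2+2p}<1$. Hence
\[
\Var\,\PP(E\mid\X')\le\sum_{k\ge1}\varrho^kCk\zeta(w)\le C\zeta(w).
\]
Together with the conditional FKG inequality, this gives \eqref{afkg}.
\end{proof}

\subsection{Annealed crossings}

Let $Q_n=[-n,n]\times[0,n]$ and $w\le n/4$. We consider three events for paths of colour $\sigma$ in $Q_n$.
\begin{itemize}
\item $\Cross_\sigma(n)$: a path joins the left side to the right side.
\item $\Pin_\sigma(n,w)$: a path joins the windows $[-w,w]\times\{0\}$ and $[-w,w]\times\{n\}$.
\item $\Arch_\sigma(n,w)$: a path joins $[-n,-w]\times\{0\}$ to $[w,n]\times\{0\}$.
\end{itemize}
A bounded number of isometric copies of $\Cross_\sigma(n)$ imply $\Circ_\sigma(100n)$.

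\begin{lem}\label{annealed}
For both colours and $C\le n<L(\theta)/200$, we have $\PP(\Cross_\sigma(n))\ge c$.
\end{lem}

The proof combines Tassion's good scales \cite{Tas} with events similar to the arms and bridges of K\"ohler-Schindler and Tassion \cite{KST}. Each use of \eqref{afkg} involves boundedly many events whose probabilities are bounded below. By Lemma \ref{zhang}, the error is negligible once all widths exceed a large constant $w_0$.

\begin{proof}
\textbf{Step 1: duality.} Fix $\gamma>0$ and let $w$ be large. We claim that
\begin{equation}\label{dual}
\PP(\Pin_{\bar\sigma}(n,w))\le1-\gamma\quad\Longrightarrow\quad
\max\big\{\PP(\Arch_\sigma(n,w)),\PP(\Cross_\sigma(n))\big\}\ge\gamma^2/100.
\end{equation}
Outside the windows, the boundary of $Q_n$ consists of three segments on the left and three on the right. Colour $\sigma$ joins some left segment to some right segment with probability at least $\gamma/9$. If both are vertical, this is $\Cross_\sigma(n)$. Otherwise we may assume by symmetry that one of them is the lower left segment. If the other is the lower right segment, we have an arch. If not, the event and its mirror image force two paths which cross, and these contain an arch. This proves \eqref{dual}.

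Note also that $O(n/w)$ horizontal translates of $\Arch_\sigma(n,w)$, by consecutive multiples of $w$, imply $\Cross_\sigma(n)$. Indeed, the arches whose spans are maximal for inclusion form a connected chain.

\medskip
\noindent\textbf{Step 2: finding a good scale.} Let $W(n)$ be the supremum of the $w\le n/4$ with $\min_\sigma\PP(\Pin_\sigma(n,w))<1/2$. Call $m$ \emph{good} if $\max_\sigma\PP(\Cross_\sigma(m))\ge c_0$, for a small absolute constant $c_0$. We show that if $W(n)\ge2w_0$, there is a good $m\ge n$ with $m/n$ bounded in terms of $n/W(n)$.

Put $w=W(n)/2$. By \eqref{dual}, either $n$ is good or some colour $\sigma$ has $\PP(\Arch_\sigma(n,w))\ge1/400$. Assume the latter. If $W(n)\ge n/100$, chaining arches shows that $n$ is good.

Suppose next that $W(n)<n/100$, $W(2n)<4W(n)$ and $W(4n)<8W(n)$. Then $\PP(\Pin_\sigma(m,16w))\ge1/2$ for $m=2n,4n$. Cut each window into $16$ windows of half-width $w$. Some pair of these is joined with probability at least $1/512$. Its horizontal offset is at most $n$, and by reflection we may choose the sign of the offset.

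Concatenate such events, going alternately up by $4n$ and down by $2n$, twelve times each. Choose the signs so that the windows stay within $n$ of the vertical axis. At each turning point, two paths leave the same window into the same half-plane. A copy of $\Arch_\sigma(n,w)$ over that window meets both. We obtain a long crossing of a $12n\times24n$ rectangle, so $12n$ is good.

In the remaining case, replacing $n$ by $2n$ or $4n$ at least doubles $W(n)/n$. As this ratio is at most $1/4$, the procedure stops.

\medskip
\noindent\textbf{Step 3: good scales have bounded ratios.} Let $m\ge w_0$ be good for the colour $\sigma$, and put $w=100m$. Suppose that $t\ge40w$ and $W(t)<w$. Stack four copies of $\Pin_\sigma(t,w)$ and place a copy of $\Circ_\sigma(w)$ at each junction. This gives a rotated copy of $\Cross_\sigma(2t)$. Hence $\PP(\Circ_\sigma(200t))\ge c$, with $c$ independent of $t$ and $m$.

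Suppose this applies to $t_j=40\cdot2^jw$ for all $j\le j_0$, where $j_0$ is a large constant. The corresponding annuli are almost independent, so one of the circuits occurs with probability at least $3/4$. Such a circuit prevents $\Pin_{\bar\sigma}(500t_{j_0},w)$, so $W(500t_{j_0})\ge w$.

In all cases, $W(t)\ge100m$ for some $t\in[2m,Cm]$. By Step 2 there is a good scale in $[2m,C'm]$. Lemma \ref{zhang} gives a constant $n_1$ with $W(n_1)\ge2w_0$, which starts the induction. So every interval $[m,Cm]$ with $m$ large contains a good scale.

A circuit of either colour prevents the other colour from crossing. Using almost independent annuli again, for each $\gamma>0$ there is $\tau>0$ such that, for large $n$,
\begin{equation}\label{two}
\PP(\text{both colours cross }B_{n/4}\setminus B_{\tau n})\le\gamma.
\end{equation}

\medskip
\noindent\textbf{Step 4: both colours.} Fix $\sigma$ and a small $\gamma$. Suppose that $\PP(\Pin_{\bar\sigma}(n,\tau n))>1-\gamma$. By \eqref{two}, $B_{n/4}\setminus B_{\tau n}$ contains a circuit of colour $\bar\sigma$ with probability at least $1-2\gamma$. The stacking of Step 3 and a union bound give $\PP(\Circ_{\bar\sigma}(200n))\ge1-C\gamma$. For small $\gamma$ this implies $x_\sigma(200n)<\varepsilon_0$, contradicting $200n<L$.

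Hence $\PP(\Pin_{\bar\sigma}(n,\tau n))\le1-\gamma$, and Step 1 gives $\PP(\Cross_\sigma(n))\ge c$.
\end{proof}

\subsection{Proof of Item 1}

Let $C\le n<L/200$, $E=\Cross_\sigma(n)$ and $F(\X)=\PP^\X(E)$. We show that
\begin{equation}\label{var}
\Var\,F\le Cn^{-c}.
\end{equation}
As in \cite{AGMT}, we compare a change of the medium with the influences of the vertices.

By Lemma \ref{annealed} and almost independent circuits, $\zeta(n)\le Cn^{-c}$. Write $D_xF=F(\X\cup\{x\})-F(\X)$. Recall that $\EE\int(D_xF)^2dx=\sum_kk\|F_k\|^2$, where the $F_k$ are the chaos components of $F$ \cite{LP}. Lemma \ref{noise} then gives, for all $j\ge1$,
\[
\Var\,F\le Cj^2n^{-c}+\frac1j\,\EE\int(D_xF)^2dx.
\]
It thus suffices to prove that $\EE\int(D_xF)^2dx\le C_\gamma n^\gamma$ for every $\gamma>0$.

Let $\Inf_v(\X)$ be the $\PP^\X$-probability that the state of $v$ decides $E$. Since $E$ is monotone, Bessel's inequality gives $\sum_v\Inf_v^2\le C$. Let $N_x$ be the set of neighbours of $x$ in $\X\cup\{x\}$. When $x$ and all of $N_x$ are closed, the two triangulations give the same black set. Closing these vertices one at a time in each triangulation, we get
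\[
(D_xF)^2\le C^{|N_x|}\Big(\sum_{v\in N_x}\Inf_v(\X)^2+\sum_{v\in N_x\cup\{x\}}\Inf_v(\X\cup\{x\})^2\Big).
\]
By Mecke's formula, $\EE\int(D_xF)^2dx\le\EE\sum_vT_v\Inf_v^2$, where
\[
T_v=\int\mathbf 1_{v\in N_x}C^{|N_x|}dx+\sum_{x\in\X:\ x=v\text{ or }x\sim v}C^{\deg x}.
\]
The degree of a typical vertex equals $k$ with probability at most $C^kk^{-2k}$ \cite{BC}, so it has all exponential moments. Two given points at distance $\ell$ are neighbours with probability at most $2e^{-\pi\ell^2/8}$. Adding a point raises any other degree by at most one. By Mecke's formula and the inequalities of Minkowski and H\"older, $T_v$ therefore has finite moments of all orders at a typical vertex.

Only the ends of edges meeting $Q_n$ have non-zero influence. For every $m$, the sum of $T_v^m$ over these vertices has mean at most $C_mn^2$. Hence
\[
\EE\sum_vT_v\Inf_v^2\le C\,\EE\max_vT_v\le C_mn^{2/m},
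\]
which proves \eqref{var}.

By Chebyshev's inequality, $\PP^\X(\Cross_\sigma(n))\ge c$ except with probability $Cn^{-c}$. For large $\rho\le DL$, build $\Circ_\sigma(\rho)$ from boundedly many rectangles of size $n=\rho/(1000D)$, and apply Harris' inequality given $\X$. Bounded values of $\rho$ are absorbed in $C$. \qed

\subsection{Proof of Item 2}

Suppose Item 2 fails. By monotonicity, $L(p,s)=\infty$ for all $p$ in an interval $[p_1,p_2]\subset[1/4,1)$. Let $E=\Cross_{\rm black}(n)$. For each such $p$ and uniformly large $n$, the following hold with probability at least $1/2$.
\begin{itemize}
\item $\Var^\X(\mathbf 1_E)\ge c$.
\item $Q_n$ is $n^{1/8}$-fine.
\item For every $z\in\mathbb Z^2\cap B_{2n}$, the $\PP^\X$-probability of a black path from $B(z,n^{1/4})$ to $\partial B(z,n^{1/2})$ is at most $n^{-c}$.
\end{itemize}
The first property follows from Lemma \ref{annealed} and \eqref{var}, for both colours. For the third, consider white circuits around $z$ at the dyadic radii between $n^{1/4}$ and $n^{1/2}$. The exceptional events of Item 1 at these radii are almost independent, and each has probability at most $n^{-c}$. So the probability that half of them occur is $o(n^{-2})$.

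Fix such an $\X$. Determine $E$ by exploring the black components of $Q_n$ that meet a uniformly chosen vertical line. Each variable is revealed with probability at most $Cn^{-c}$. The OSSS inequality \cite{OSSS} bounds the variance by the sum, over the variables, of the probability of being revealed times the probability that resampling changes the outcome. Hence the expected number of open vertices and edges that are pivotal for $E$ is at least $cn^c$.

Both ends of a pivotal edge are pivotal, and a vertex has at most two pivotal edges. So at least half of this number comes from vertices. Russo's formula gives $\partial_p\PP(E)\ge cn^c$ on all of $[p_1,p_2]$, which is impossible for large $n$. \qed

\section{Discussion}\label{s5}

\noindent\textbf{The square lattice.} The argument also applies to the classical site-bond model.

\begin{cor}\label{lattice}
For site-bond percolation on $\mathbb Z^2$ with bond parameter $b$, the critical site parameter $p_c(b)$ is $C^1$ on $(1/2,1]$. Its derivative is negative and locally H\"older continuous.
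\end{cor}

\begin{proof}
We have $p_c(b)<1$ for $b>1/2$ \cite{CS}. The law of the open edges is positively associated, has finite range and is invariant under the symmetries of $\mathbb Z^2$. For such laws, \cite{KST} bounds the probability of a long crossing from below in terms of that of a short crossing. Applied to both colours below the scale $L$, this gives Item 1 of Proposition \ref{rsw}, with $\PP^\X=\PP$.

The proof of Item 2 and Sections \ref{s2} and \ref{s3} then apply on tori of integer side. All conditions on the medium hold automatically at large scales. The horizontal axis provides the two paths in Lemma \ref{rare}.
\end{proof}

\noindent\textbf{The range of the results.} Section \ref{s4} needs a positive density of closed vertices, so we say nothing about differentiability where $p_c(s)=1$. It also uses the effect of adding a closed point, which is specific to the Delaunay triangulation. The Voronoi street system of \cite{LG} is therefore not covered; the main missing input there is Proposition \ref{rsw}.

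\medskip
\noindent\textbf{Higher regularity.} Our H\"older exponent comes from the coupling rate and is not explicit. Heuristically, Proposition \ref{coupling} says that a perturbation tangent to the critical surface has a polynomially smaller effect than a transverse one. Universality predicts that it has no effect at all on the scaling limit, and one would then expect a smooth surface. We prove neither of these stronger statements.

\end{document}
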